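# A martingale proof of the zero-velocity Lieb–Robinson bound for the XY chain in a decaying random field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gebert and Lemm proved a polynomial zero-velocity Lieb–Robinson bound for the XY chain in a random field with envelope $j^{-1/2}$. Their proof rests on an eigenfunction correlator estimate obtained by the Kunz–Souillard method. We prove that estimate in about a page, from an algebraic identity, a second-order Taylor expansion and a one-variable substitution. This gives a self-contained proof of their theorem, with an explicit exponent. An independent last section gives a direct proof of their partial converse.

## 1. Results and background

Let $V_1,V_2,\dots$ be i.i.d. with mean zero, $|V_i|\le M$, and a density bounded by $\rho$. Put $\nu=\mathbb E V_1^2>0$. For $\lambda>0$ let
$$
v_i=\frac{\lambda V_i}{\sqrt i},\qquad
H=-\sum_{i=1}^{n-1}\big(\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1}\big)+\sum_{i=1}^n v_i\sigma^z_i
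\quad\text{on }(\mathbb C^2)^{\otimes n},
$$
and let $\tau_t(A)=e^{\mathrm itH}Ae^{-\mathrm itH}$. Constants $C$ may depend on $\lambda$ and the law of $V_1$, but never on $n$, the sites or the observables. Set
$$\kappa=\nu/32 .$$

**Theorem 1.** *Suppose $\kappa\lambda^2>5/4$. For all $1\le j\le k\le n$, all $A$ supported at site $j$ and all $B$ supported in $\{k,\dots,n\}$,*
$$
\mathbb E\Big[\sup_{t\in\mathbb R}\|[\tau_t(A),B]\|\Big]\le C\,\|A\|\,\|B\|\,(jk)^{5/4}\Big(\frac jk\Big)^{\kappa\lambda^2}.
$$

This is the main theorem of Gebert and Lemm [GL, §3.1], where $\kappa$ is an unspecified positive constant independent of $\lambda$.

The difficulty lies in a one-particle estimate. Let $h$ be the $n\times n$ tridiagonal matrix with diagonal $v_1,\dots,v_n$ and off-diagonal entries $1$. Its eigenvalues $E$ are simple, because an eigenvector is determined by its first entry. Let $\psi_E$ be real normalized eigenvectors, and define
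$$Q(j,k)=\sum_{E\in\operatorname{spec}h}|\psi_E(j)\psi_E(k)| .$$

**Theorem 2.** *For every $\lambda>0$ and all $1\le j\le k\le n$,*
$$\mathbb E\,Q(j,k)\le C\,(jk)^{1/4}\Big(\frac jk\Big)^{\kappa\lambda^2}.$$

The constant must depend on $\lambda$. Indeed, for $n=2$ one has $Q(1,2)=2((v_1-v_2)^2+4)^{-1/2}$, which decays no faster than $1/\lambda$.

### Previous proofs

Gebert and Lemm obtain Theorem 2 by adapting estimates quoted from Delyon, Simon and Souillard [DSS]. They then deduce Theorem 1 following Hamza, Sims and Stolz [HSS].

The estimates in [DSS] use the method of Kunz and Souillard [KS], which Simon [S] extended to decaying potentials. See [D, DG] for modern accounts. That method has four parts:

1. an $n$-dimensional change of variables from the potential to an eigenvalue and ratios of eigenvector entries, with the computation of its Jacobian;
2. a formula for $\mathbb EQ$ in terms of products of two families of integral operators;
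3. $L^1\to L^1$, $L^1\to L^2$ and $L^2\to L^2$ bounds for these operators;
4. a Fourier-analytic proof that a product of two consecutive operators is a strict contraction, uniformly in the energy and quantitatively as the disorder tends to zero.

I know of no other proof of Theorem 2. The fractional moment approach in [BMT] starts from transfer matrix asymptotics. It treats envelopes $j^{-\alpha}$ with $\alpha<1/2$, on compact energy intervals inside $(-2,2)$.

### What is new

The proof of Theorem 2 below uses none of these four parts. It also needs no transfer matrix asymptotics or fractional moments, and it treats all energies alike.

We construct two sums: $L(E)$ from the solution started at the left end, and $R(E)$ from the solution started at the right end. For fixed $E$, each is a supermartingale in its own direction, so each is unlikely to be large. At an eigenvalue the two solutions agree, and an identity forces $L+R$ to be large. Cauchy–Schwarz and averaging over $v_j$ and $v_k$ turn these two facts into the theorem.

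The new elements are this argument and the explicit value of $\kappa$. The tools are classical. The ratio variables appear in [KS], Lemma 3 is the finite-dimensional case of spectral averaging [SW], and exponential moments are bounded in the manner of Hoeffding [H]. Section 3 follows [LSM, HSS, GL]. Sections 2 and 3 together are the complete proof of Theorem 1.

## 2. Proof of Theorem 2

Write
$$s_i=\mathbb Ev_i^2=\frac{\nu\lambda^2}{i},\qquad \varepsilon_i=\frac{\lambda M}{\sqrt i},\qquad I=[-2-\lambda M,\;2+\lambda M].$$
Then $|v_i|\le\varepsilon_i$ and $\operatorname{spec}h\subset I$.

**Lemma 3.** *Let $F(E)\ge0$ be a Borel function of $E$ and of the variables $v_i$ with $i\ne k$. Then*
$$\mathbb E\sum_{E\in\operatorname{spec}h}\psi_E(k)^2F(E)\le\frac{\rho\sqrt k}{\lambda}\int_I\mathbb EF(E)\,dE .$$

*Proof.* Freeze all variables except $v_k\in[-\varepsilon_k,\varepsilon_k]$. The simple eigenvalues $E_1<\dots<E_n$ are smooth in $v_k$, with $dE_r/dv_k=\psi_{E_r}(k)^2$. They interlace with the eigenvalues of $h$ with row and column $k$ deleted, and those do not depend on $v_k$. So the ranges of the $E_r$ are subintervals of $I$ that overlap at most in endpoints. Bound the density of $v_k$ by $\rho\sqrt k/\lambda$, substitute $E=E_r(v_k)$ in the $r$-th term, and average over the frozen variables. ∎

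Since $Q(j,j)=1$, we may assume $j<k$.

### The two sums

For $E\in\mathbb R$, let $u^-$ and $u^+$ solve
$$u(i-1)+u(i+1)+v_iu(i)=Eu(i),\qquad 1\le i\le n, \tag{1}$$
with $u^-(0)=0$, $u^-(1)=1$ and $u^+(n+1)=0$, $u^+(n)=1$. Neither solution vanishes at two consecutive sites, so we can define
$$\alpha_i=\frac{u^-(i-1)}{u^-(i)},\qquad \beta_i=\frac{u^+(i+1)}{u^+(i)}\qquad\text{in }\mathbb R\cup\{\infty\}.$$
For fixed $E$, the ratio $\alpha_i$ depends only on $v_1,\dots,v_{i-1}$, and $\beta_i$ depends only on $v_{i+1},\dots,v_n$.

Let $\chi$ be the indicator function of $[-1,1]$, with $\chi(\infty)=0$. Let $\varphi_i(x)$ be the point of $[-1-\varepsilon_i,\,1+\varepsilon_i]$ nearest to $x$. Define
$$\xi_i(x)=v_i\big[\varphi_i(E-x)-\varphi_i(x+v_i)\big]+s_i\chi(x),\qquad \xi_i(\infty)=0,$$
and
$$L(E)=\sum_{j<i<k}\xi_i(\alpha_i),\qquad R(E)=\sum_{j<i<k}\xi_i(\beta_i),\qquad S=\sum_{j<i<k}s_i .$$
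For fixed $E$, the sum $L(E)$ does not depend on $v_k$, and $R(E)$ does not depend on $v_j$.

### Step 1. At an eigenvalue, $L+R$ is large

Let $E\in\operatorname{spec}h$. Then $u^-$ and $u^+$ are both multiples of $\psi_E$. If $\psi_E(i)\neq0$, equation (1) gives
$$E-\alpha_i=\beta_i+v_i,\qquad E-\beta_i=\alpha_i+v_i .$$
So the square brackets in $\xi_i(\alpha_i)$ and $\xi_i(\beta_i)$ cancel, and
$$\xi_i(\alpha_i)+\xi_i(\beta_i)=s_i\big(\chi(\alpha_i)+\chi(\beta_i)\big).$$
This identity also holds if $\psi_E(i)=0$, since then $\alpha_i=\beta_i=\infty$.

The ratios $\alpha_i$ and $\beta_{i-1}$ are reciprocal, so at least one of them lies in $[-1,1]$. As $s_i$ is decreasing,
$$L(E)+R(E)\ \ge\sum_{j+1<i<k}s_i\big(\chi(\alpha_i)+\chi(\beta_{i-1})\big)\ \ge\ S-s_1 . \tag{2}$$

### Step 2. At a fixed energy, $L$ and $R$ are unlikely to be large

Fix $E,x\in\mathbb R$. The function $\varphi_i$ is nondecreasing. If $|x|\le1$, it fixes both $x$ and $x+v_i$. Hence
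$$v_i\big[\varphi_i(x+v_i)-\varphi_i(x)\big]\ge v_i^2\chi(x).$$
Since $\mathbb Ev_i=0$, it follows that
$$\mathbb E\,\xi_i(x)=s_i\chi(x)-\mathbb E\Big(v_i\big[\varphi_i(x+v_i)-\varphi_i(x)\big]\Big)\le0 .$$
Also $|\xi_i(x)|\le2(1+\varepsilon_i)|v_i|+s_i\le 2|v_i|+3\varepsilon_i^2$. Taylor's formula therefore gives, uniformly in $E$ and $x$,
$$\mathbb E\,e^{\xi_i(x)/8}\le1+\frac{4s_i}{2\cdot 8^2}+C\varepsilon_i^3\le\exp\Big(\frac{s_i}{32}+C\varepsilon_i^3\Big). \tag{3}$$
This holds trivially for $x=\infty$ as well.

In $\mathbb Ee^{L(E)/8}$, integrate out $v_{k-1},v_{k-2},\dots,v_{j+1}$ in this order. When $v_i$ is integrated, neither $\alpha_i$ nor any term of smaller index depends on it, so (3) applies with $x=\alpha_i$. For $R$, use the opposite order. Since $\sum_i\varepsilon_i^3<\infty$, we obtain
$$\mathbb E\,e^{L(E)/8}\le Ce^{S/32},\qquad \mathbb E\,e^{R(E)/8}\le Ce^{S/32}\qquad\text{for all }E\in\mathbb R. \tag{4}$$

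### Step 3. Cauchy–Schwarz

By (2),
$$Q(j,k)\le Ce^{-S/16}\sum_{E\in\operatorname{spec}h}|\psi_E(k)|e^{L(E)/16}\cdot|\psi_E(j)|e^{R(E)/16}.$$
Apply Cauchy–Schwarz. Then apply Lemma 3 at site $k$ to the first factor and at site $j$ to the second, and use (4):
$$
\begin{aligned}
\mathbb EQ(j,k)&\le Ce^{-S/16}\Big(\mathbb E\sum_E\psi_E(k)^2e^{L(E)/8}\Big)^{1/2}\Big(\mathbb E\sum_E\psi_E(j)^2e^{R(E)/8}\Big)^{1/2}\\
&\le Ce^{-S/16}\big(\sqrt k\,e^{S/32}\big)^{1/2}\big(\sqrt j\,e^{S/32}\big)^{1/2}\\
&=C(jk)^{1/4}e^{-S/32}.
\end{aligned}
$$
Finally, $S\ge\nu\lambda^2\log\frac{k}{j+1}\ge\nu\lambda^2\log\frac k{2j}$. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

Let $a_l=\frac12(\sigma_l^x-\mathrm i\sigma_l^y)$. The Jordan–Wigner operators $c_l=\sigma^z_1\cdots\sigma^z_{l-1}a_l$ have norm one. Direct multiplication shows that they satisfy the canonical anticommutation relations, and that
$$\sigma_l^z=2c_l^*c_l-1,\qquad \sigma^x_l\sigma^x_{l+1}+\sigma^y_l\sigma^y_{l+1}=-2(c_l^*c_{l+1}+c_{l+1}^*c_l).$$
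Thus $H=2\sum_{l,m}h_{lm}c_l^*c_m-\sum_l v_l$. It follows that $[H,c_l]=-2\sum_mh_{lm}c_m$, and so
$$\tau_t(c_l)=\sum_m(e^{-2\mathrm ith})_{lm}\,c_m . \tag{5}$$

Fix $B$ supported in $\{k,\dots,n\}$, and put
$$D(X)=\sup_t\|[\tau_t(X),B]\|,\qquad q_l=\|B\|\sum_{m=k}^nQ(l,m).$$
Then $D$ is a seminorm, $D(1)=0$, and $D(XY)\le D(X)\|Y\|+\|X\|D(Y)$.

For $m<k$, both $c_m$ and $c_m^*$ commute with $B$. Expanding in eigenvectors gives $|(e^{-2\mathrm ith})_{lm}|\le Q(l,m)$. So (5) and its adjoint give $D(c_l),D(c_l^*)\le2q_l$, and hence $D(\sigma_l^z)\le8q_l$. Since $a_j=\sigma_1^z\cdots\sigma_{j-1}^zc_j$, each of $D(a_j)$, $D(a_j^*)$ and $D(\sigma^z_j)$ is at most $8\sum_{l\le j}q_l$.

Any $A$ supported at site $j$ is a combination of $1,\sigma_j^z,a_j,a_j^*$ with coefficients of modulus at most $\|A\|$. Therefore
$$\sup_t\|[\tau_t(A),B]\|\le24\,\|A\|\,\|B\|\sum_{l=1}^j\sum_{m=k}^nQ(l,m).$$
Put $\gamma=\kappa\lambda^2>5/4$. By Theorem 2, the expectation of the double sum is at most
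$$C\sum_{l\le j}l^{1/4+\gamma}\sum_{m\ge k}m^{1/4-\gamma}\le C\,j^{5/4+\gamma}\,k^{5/4-\gamma}.$$
This proves Theorem 1. ∎

This deduction applies unchanged to any $\kappa$ for which the bound of Theorem 2 holds.

## 4. Complement: the partial converse

This section is not needed for Theorem 1. Following the definition in [GL, §3.2], say that PLR$(a,b)$ holds if, for some finite and possibly random $K$,
$$\|[\tau_t(A),B]\|\le K\|A\|\,\|B\|\,(t^a/k)^b$$
for all $t>0$, all $1<k\le n$, all $A$ supported at site $1$ and all $B$ supported in $\{k,\dots,n\}$.

**Theorem 4.** *Let $0\le a\le1$ and $b>0$. If $2b(1-a)>\nu\lambda^2/4$, then PLR$(a,b)$ fails almost surely.*

Gebert and Lemm use the spectral and transport theorems of [KLS, KL, GKT], in the normalization $\nu=1$. Their conditions for failure require either $\lambda<2$ and $2b(1-a)>1$, or $2b(1-a)>1+\lambda^2/4$. (The last term is printed there as $\lambda/4$. It comes from the transfer matrix exponent of [KLS], which is $\lambda^2/(8-2E^2)$.) Theorem 4 contains both cases and removes their restriction $b>1/2$.

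The proof tests the bound on a parity operator. It then uses Plancherel's theorem as in [GKT] and a second-order expansion as in [KLS].

*Proof.* Choose $0<\delta<1$ with $2b(1-a)>\nu\lambda^2/(4-\delta^2)$. Constants may now also depend on $a,b,\delta$. For large $k$, take $n=2k$, $E\in J=[\delta/2,\delta]$ and $z=E+\mathrm i/k$.

Let $u=(h-z)^{-1}e_1$, where $e_1$ is the first basis vector, and set $u(0)=-1$, $u(n+1)=0$. Then $u$ solves (1) with $z$ in place of $E$. Write $\langle\cdot\rangle$ for the uniform average over $(m,E)\in\{k,\dots,2k\}\times J$.

*Upper bound.* The operator $B=\sigma_k^z\cdots\sigma_n^z$ commutes with $c_m$ for $m<k$ and anticommutes with it for $m\ge k$. The anticommutation relations give $\|\sum f_mc_m\|=\|f\|_2$. So by (5),
$$\|[\tau_t(c_1),B]\|^2=4\sum_{m\ge k}|(e^{-2\mathrm ith})_{1m}|^2 .$$
We have $u=\mathrm i\int_0^\infty e^{\mathrm izt}e^{-\mathrm ith}e_1\,dt$, and $h$ is real symmetric. If PLR$(a,b)$ holds, Plancherel's theorem gives
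$$\langle|u(m)|^2\rangle\le\frac Ck\int_0^\infty e^{-2t/k}\sum_{m\ge k}|(e^{-\mathrm ith})_{1m}|^2\,dt\le CK^2k^{-2b(1-a)}. \tag{6}$$

*Lower bound.* Write $z=\mu+\mu^{-1}$ with $|\mu|>1$ and $\operatorname{Im}\mu>0$. Uniformly for $E\in J$ and large $k$, we have $|\mu|=1+O(1/k)$, and $\operatorname{Im}\mu$, $|\mu^2-1|$ and $|\mu^4-1|$ are bounded away from zero.

The ratios $r_l=u(l+1)/u(l)$ satisfy $r_n=0$ and $r_{l-1}=(z-v_l-r_l)^{-1}$. By downward induction, $r_l$ is finite, has $\operatorname{Im}r_l\le0$, and depends only on $z$ and $v_{l+1},\dots,v_n$. Put
$$g_l=\frac1{\mu-r_l},\qquad y_l=\mu u(l)-u(l+1)=\frac{u(l)}{g_l}.$$
Then $|g_l|\le C$ and $|y_0|\ge\operatorname{Im}\mu$. Moreover,
$$(1-v_lg_l)^{-1}=1+\frac{v_l}{\mu-r_l-v_l}=1+O(l^{-1/2}).$$
Equation (1) becomes
$$y_{l-1}=\mu(1-v_lg_l)\,y_l,\qquad g_{l-1}=\frac1\mu+\frac{g_l}{\mu^2(1-v_lg_l)} . \tag{7}$$

Let $g=(\mu-\mu^{-1})^{-1}$ and $d_l=g_l-g$. By (7), $d_{l-1}=\mu^{-2}d_l+O(l^{-1/2})$. For $p=1,2$, summation by parts gives
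$$(1-\mu^{-2p})\sum_{l=1}^m\frac{d_l^p}{l}=\sum_{l=1}^m\frac{d_l^p-d_{l-1}^p}{l}+O(1)=O(1).$$
Since $g^2=(z^2-4)^{-1}$, it follows that for $k\le m\le2k$,
$$\sum_{l=1}^ms_lg_l^2=-\frac{\nu\lambda^2\log k}{4-E^2}+O(1).$$

Now iterate the first identity in (7), using
$$-\log|1-v_lg_l|^2=\operatorname{Re}(2v_lg_l+v_l^2g_l^2)+O(l^{-3/2}).$$
This gives
$$\log|y_m|^2\ge N_m-\frac{\nu\lambda^2\log k}{4-\delta^2}-C,\qquad N_m=\sum_{l=1}^m\operatorname{Re}\big(2v_lg_l+(v_l^2-s_l)g_l^2\big).$$

The $l$-th term of $N_m$ has conditional mean zero given $v_{l+1},\dots,v_n$. So the terms are orthogonal, and $\mathbb E\big[\langle N_m\rangle^2\big]\le C\log k$. By Chebyshev and Borel–Cantelli, $\langle N_m\rangle/\log k\to0$ almost surely along $k=2^{q^2}$, $q\to\infty$. Along this sequence, Jensen's inequality yields
$$C\langle|u(m)|^2\rangle\ge\langle|y_m|^2\rangle\ge k^{-\nu\lambda^2/(4-\delta^2)-o(1)} .$$
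By the choice of $\delta$, this contradicts (6). ∎

## References

- [BMT] O. Bourget, G. R. Moreno Flores, A. Taarabt, *One-dimensional discrete Anderson model in a decaying random potential: from a.c. spectrum to dynamical localization*, arXiv:2001.08131.
- [D] D. Damanik, *A short course on one-dimensional random Schrödinger operators*, arXiv:1107.1094.
- [DG] D. Damanik, A. Gorodetski, *An extension of the Kunz–Souillard approach to localization in one dimension and applications to almost-periodic Schrödinger operators*, arXiv:1510.07349.
- [DSS] F. Delyon, B. Simon, B. Souillard, *From power pure point to continuous spectrum in disordered systems*, Ann. Inst. H. Poincaré Phys. Théor. 42 (1985), 283–309.
- [GL] M. Gebert, M. Lemm, *On polynomial Lieb–Robinson bounds for the XY chain in a decaying random field*, J. Stat. Phys. 164 (2016), 667–679; arXiv:1601.03383. Citations refer to the January 2016 version.
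- [GKT] F. Germinet, A. Kiselev, S. Tcheremchantsev, *Transfer matrices and transport for Schrödinger operators*, Ann. Inst. Fourier 54 (2004), 787–830.
- [H] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.
- [HSS] E. Hamza, R. Sims, G. Stolz, *Dynamical localization in disordered quantum spin systems*, Comm. Math. Phys. 315 (2012), 215–239.
- [KL] A. Kiselev, Y. Last, *Solutions, spectrum, and dynamics for Schrödinger operators on infinite domains*, Duke Math. J. 102 (2000), 125–150.
- [KLS] A. Kiselev, Y. Last, B. Simon, *Modified Prüfer and EFGP transforms and the spectral analysis of one-dimensional Schrödinger operators*, Comm. Math. Phys. 194 (1998), 1–45.
- [KS] H. Kunz, B. Souillard, *Sur le spectre des opérateurs aux différences finies aléatoires*, Comm. Math. Phys. 78 (1980), 201–246.
- [LSM] E. Lieb, T. Schultz, D. Mattis, *Two soluble models of an antiferromagnetic chain*, Ann. Physics 16 (1961), 407–466.
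- [S] B. Simon, *Some Jacobi matrices with decaying potential and dense point spectrum*, Comm. Math. Phys. 87 (1982), 253–258.
- [SW] B. Simon, T. Wolff, *Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians*, Comm. Pure Appl. Math. 39 (1986), 75–90.
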